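\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathbf c}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\wh}{\widehat}
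\newcommand{\wt}{\widetilde}
\newcommand{\eqd}{\stackrel{\mathcal D}{=}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Consistent estimation of continuous-time ARMA models\\ under a fixed proportion of outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust estimators for time series limit the asymptotic bias caused by outliers, but they do not remove it. We show that for an equidistantly sampled L\'evy-driven CARMA process the bias caused by additive outliers can be removed completely. The law of the driving L\'evy process and the law and serial dependence of the outliers may all be unknown. A single estimator is strongly consistent for every stationary ergodic outlier process and every proportion $\gamma<1$ of outliers. For $\gamma<1/2$ it is consistent uniformly over all positions and sizes of the outliers, whatever the order of the model, and $1/2$ cannot be improved in general. These results rest on an identification theorem in which remote observations serve as uncontaminated measurements of the present state. For a Brownian driver the minimax rate is $n^{-1/2}+\gamma/\log(e+n\gamma^2)$, and an explicit estimator attains it without knowledge of $\gamma$. For replacement outliers the conclusion is the opposite: an arbitrarily small proportion of them can give two different CARMA models exactly the same law.
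\end{abstract}

\noindent\emph{Keywords:} additive outlier, asymptotic bias, breakdown point, CARMA process, identifiability, minimax rate, minimum distance estimator, replacement outlier

\section{Introduction}

A continuous-time ARMA (CARMA) process is a stationary solution of the formal equation
\[
 a(D)Y_t=c(D)DL_t,\qquad t\in\R,
\]
where $a$ and $c$ are polynomials of degrees $p>q$, $D$ is differentiation and $L$ is a L\'evy process (Brockwell, 2001; Brockwell and Lindner, 2009). We want to estimate the parameter $\vt_0$ of these polynomials from equidistant observations, a fixed proportion $\gamma$ of which are outliers. An \emph{additive} outlier is added to the true value, and a \emph{replacement} outlier is recorded in its place. In both cases the outliers are independent of $Y$, but they may depend on each other and may come in patches (Martin and Yohai, 1986).

On clean data, quasi maximum likelihood is consistent (Schlemm and Stelzer, 2012), but it is very sensitive to outliers. Fasen-Hartmann and Kimmig (2020) therefore combine a GM-estimator for an auxiliary AR$(r)$ model, $r\geq 2p-1$, with indirect inference. Their estimator is qualitatively robust, has a bounded influence functional and has breakdown point $1/(r+1)\leq 1/(2p)$. Its consistency for $\vt_0$ is proved for $\gamma=0$. For $\gamma>0$ the GM-estimator converges to a value that depends on the outliers.

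The situation is the same in discrete time. The estimators of Denby and Martin (1979), Bustos and Yohai (1986), Ma and Genton (2000) and Muler, Pe\~na and Yohai (2009) are designed to keep the asymptotic bias small. The results known to us that remove it need further restrictions. Serially uncorrelated additive errors leave the autocovariances at non-zero lags unchanged, which is the classical case of an autoregression plus white noise (Pagano, 1974). Bhatia et al.\ (2016) consider Gaussian autoregressions with $O(n/\log n)$ additive outliers. Yang and Sandberg (2026) point to consistency without a model for the contamination as a long-standing question. They obtain it under the condition that one can select a subsample which is free of outliers with probability tending to one. For independent observations from a known location or location-scale family, a fixed proportion of mean shifts can be handled by Fourier methods (Cai and Jin, 2010; Comminges et al., 2021; Kotekal and Gao, 2024; Diakonikolas et al., 2026). These methods use the characteristic function of the clean data, which is unknown for a L\'evy-driven model.

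In this paper we decide, for both kinds of outliers, whether the bias is unavoidable.
\begin{itemize}
\item Under additive outliers it is avoidable. The parameter is identifiable and can be estimated consistently for every $\gamma<1$, with an unknown driver and an unknown stationary ergodic outlier process. For $\gamma<1/2$ the outliers may be an arbitrary sequence and the convergence is uniform (Theorems~\ref{thm:id} and~\ref{thm:cons}).
\item For a Brownian driver we find the minimax rate. It is $1/\log n$ for fixed $\gamma\in(0,1/2)$ (Theorem~\ref{thm:rate}).
\item Under replacement outliers the bias is unavoidable for every $\gamma>0$, even if the driver is known to be a Brownian motion (Theorem~\ref{thm:repl}).
\end{itemize}

The idea behind the identification is easiest to see for $p=1$. Then $Y_n=\varrho^nY_0+R_n$ with $0<\varrho<1$ and $R_n$ independent of $Y_0$. Evaluate the joint characteristic function of the observations at times $0$ and $n$ at the point $(u,z\varrho^{-n})$. The process $Y$ contributes the characteristic function of $Y_0$ at $u+z$, times a factor free of $u$ that can be cancelled. The outlier at time $n$ is multiplied by $z\varrho^{-n}$, so averaging over $z$ eliminates, as $n\to\infty$, all outcomes on which it is non-zero. The remote observation thus acts as a clean second measurement of $Y_0$. This is reminiscent of deconvolution with repeated measurements (Kotlarski, 1967; Gassiat, Le Corff and Leh\'ericy, 2022). There, however, the errors of different measurements have to be independent.

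Section~\ref{sec:prel} introduces the models. Section~\ref{sec:id} contains the identification theorem, and Section~\ref{sec:est} the estimator and its robustness properties. The minimax rate is given in Section~\ref{sec:rate}, and replacement outliers are treated in Section~\ref{sec:repl}. Section~\ref{sec:concl} concludes. All proofs are collected in Section~\ref{sec:proofs}.

\subsubsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\eqd$ for equality in law. The one-point compactification of $\R$ is $\Rb=\R\cup\{\infty\}$, with $y+\infty=\infty$ and $|\infty|=\infty$. Stationary means strictly stationary. Mixing, without qualification, is meant in the sense of ergodic theory, which is weaker than strong mixing. The positive constants $C$ and $c$ may differ at each occurrence.

\section{Preliminaries}\label{sec:prel}

\subsection{The CARMA model}

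Let $A\in\R^{p\times p}$ be the companion matrix of $a$, and suppose that its eigenvalues have negative real parts. Let $\cc\in\R^p\setminus\{0\}$ be the coefficient vector of $c$, let $e_p$ be the $p$-th unit vector, and let $\E\log(1+|L_1|)<\infty$. The stationary CARMA process is
\[
 Y_t=\cc^TX_t,\qquad X_t=\int_{-\infty}^te^{A(t-s)}e_p\,dL_s .
\]
The vectors $e_p,Ae_p,\dots,A^{p-1}e_p$ span $\R^p$. Hence the kernel $f(t)=\cc^Te^{At}e_p$, $t\geq0$, is an analytic function that does not vanish identically. We put $f(t)=0$ for $t<0$. If $L_1$ has finite positive variance, then $\Sigma=\Cov(X_0)$ is non-singular and
\[
 \Gamma(k):=\Cov(Y_0,Y_k)=\cc^Te^{Ak}\Sigma\cc,\qquad k\geq0 .
\]
We take the sampling distance as the unit of time and write $Y=(Y_m)_{m\in\Z}$. The spectral density of $Y$ is the periodization of a non-negative, non-zero rational function, so it is continuous and strictly positive.

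For estimation we use a family $Y(\vt)$, $\vt\in\Theta$, of fixed order $p$.

\begin{assumption}\label{as:A}\strut
\begin{itemize}
\item[(A.1)] $\Theta$ is a compact subset of a Euclidean space, and $\vt\mapsto(A_\vt,\cc_\vt)$ is a continuous map into the pairs described above.
\item[(A.2)] $\E L_1=0$, $\E L_1^2=\sigma_L^2>0$ and $\E|L_1|^{2+\delta}<\infty$ for some $\delta>0$.
\item[(A.3)] The sequences $(\Gamma_\vt(k))_{k\in\N_0}$, $\vt\in\Theta$, are distinct.
\end{itemize}
\end{assumption}

\begin{remark}
The given number $\sigma_L^2$ only fixes the scale of $\cc_\vt$. Otherwise the law of $L$ is unknown, and so is $\delta$. Condition (A.3) is the usual identifiability condition for clean data; see Schlemm and Stelzer (2012, Theorem 3.13). By (A.1) there is a $\rho>0$ with $\sup_\vt\|e^{A_\vt t}\|\leq Ce^{-\rho t}$ for $t\geq0$.
\end{remark}

\subsection{The outlier models}

\begin{definition}
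Under \emph{additive outliers} we observe
\begin{equation}\label{AO}
 \wt Y_m=Y_m+W_m,
\end{equation}
where $W=(W_m)$ is independent of $Y$. An outlier occurs at time $m$ if $W_m\neq0$. Under \emph{replacement outliers} we observe
\begin{equation}\label{RO}
 \wt Y_m=(1-V_m)Y_m+V_mZ_m,
\end{equation}
where $V_m\in\{0,1\}$ and $(V,Z)$ is independent of $Y$.
\end{definition}

The sequence $W$ may be deterministic. We write $\BB_n(\gamma)$ for the set of $w\in\R^n$ with at most $\gamma n$ non-zero entries, and $\P_{\vt,L,w}$ for the law of $(Y_m(\vt)+w_m)_{1\leq m\leq n}$. Assumption D of Fasen-Hartmann and Kimmig (2020) describes special cases of \eqref{AO} and \eqref{RO}. There the positions and the values of the outliers are independent of each other, stationary and exponentially strongly mixing, and the values are integrable.

\section{Identification under additive outliers}\label{sec:id}

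We allow the value $W_m=\infty$, which represents an outlier so large that it erases the observation. This is what will give uniformity in the sizes of the outliers.

\begin{theorem}\label{thm:id}
Let $Y$ and $Y'$ be sampled stationary CARMA processes, possibly with different orders and different drivers. Let $W$ and $W'$ be stationary $\Rb$-valued processes, independent of $Y$ and $Y'$ respectively, with
\begin{equation}\label{atom}
 \P(W_0=0)>\P(W_0=\infty),\qquad \P(W'_0=0)>\P(W'_0=\infty).
\end{equation}
Suppose that $Y+W\eqd Y'+W'$.
\begin{itemize}
\item[(a)] If both drivers have finite variance, then $Y$ and $Y'$ have the same autocovariance function.
\item[(b)] If $W$ is real-valued and mixing, then $Y\eqd Y'+b$ for a constant $b\in\R$. Here the drivers need only a logarithmic moment.
\end{itemize}
\end{theorem}

\begin{remark}\strut
\begin{itemize}
\item[(i)] Put $\gamma=\P(W_0\neq0)$. The condition \eqref{atom} on $W$ holds if $W$ is real-valued and $\gamma<1$, and it always holds if $\gamma<1/2$. For $\gamma=1$ the theorem fails, since $W$ could itself be a CARMA process.
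\item[(ii)] The constant $b$ cannot be omitted, since $W_0$ may have several atoms.
\item[(iii)] The proof of (a) uses only a state recursion with i.i.d.\ noise, an invertible stable transition matrix and characteristic functions without zeros. Thus (a) also holds for causal discrete-time ARMA$(p,q)$ processes with $q<p$ whose i.i.d.\ noise has finite variance and a zero-free characteristic function. This includes autoregressions of every order $p\geq1$.
\end{itemize}
\end{remark}

\section{A consistent estimator for the CARMA parameters}\label{sec:est}

\subsection{Definition and consistency}

We use the minimum distance method of Wolfowitz (1957) on an increasing sequence of compact models. Let $\mathcal P$ be the set of stationary laws on $\Rb^{\Z}$. It is compact in the weak topology. Fix continuous functions $g_i:\Rb^i\to[-1,1]$, $i\in\N$, which are $1$-Lipschitz in each real coordinate and whose integrals $Qg_i=\int g_i(y_1,\dots,y_i)\,dQ$ determine $Q\in\mathcal P$. Rescaled trigonometric monomials in the variables $2\arctan y_m$ are an example. Then
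\[
 \dist(Q,Q')=\sum_{i\geq1}2^{-i}|Qg_i-Q'g_i|
\]
metrizes $\mathcal P$. For $y\in\R^n$ let $R_y\in\mathcal P$ be the law of the $n$-periodic extension of $y$, shifted by a uniformly distributed element of $\{1,\dots,n\}$. The empirical law of the sample is $\wh P_n=R_{(\wt Y_1,\dots,\wt Y_n)}$.

We identify a L\'evy process with the law of $L_1$, and define for $j\in\N$
\begin{align*}
 \LL_j&=\{L:\ \E L_1=0,\ \E L_1^2=\sigma_L^2,\ \E|L_1|^{2+1/j}\leq j\},\\
 \WW_j&=\{R\in\mathcal P:\ R(w_0=0)\geq R(|w_0|>j)+1/j\},\\
 \KK_j&=\Theta\times\LL_j\times\WW_j .
\end{align*}
These sets increase with $j$. For $\pi=(\vt,L,R)\in\KK_j$ let $Q(\pi)\in\mathcal P$ be the law of $Y(\vt)+W$, where $Y(\vt)$ is driven by $L$ and $W\sim R$ is independent of it.

\begin{definition}
Let $\wh\jmath$ be the smallest $j$ such that $\dist(\wh P_n,Q(\pi))\leq n^{-1/4}$ for some $\pi\in\KK_j$. The estimator $\wh\vt_n$ is the first component of a minimizer of $\dist(\wh P_n,Q(\pi))$ over $\KK_{\wh\jmath}$. If there is no such $j$, it is a fixed point of $\Theta$.
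\end{definition}

We show below that $\KK_j$ is compact and $Q$ is continuous. So minimizers exist and can be chosen measurably (Brown and Purves, 1973). The definition does not involve $\gamma$.

\begin{theorem}\label{thm:cons}
Let Assumption~\ref{as:A} hold, and let the data follow \eqref{AO} with $Y=Y(\vt_0)$ and real-valued $W$.
\begin{itemize}
\item[(a)] If $W$ is stationary and ergodic with $\P(W_0\neq0)<1$, then $\wh\vt_n\to\vt_0$ almost surely.
\item[(b)] For all $\gamma<1/2$, $j\in\N$ and $\eps>0$ there are $C,c>0$ such that, for all $n$,
\[
 \sup_{\vt\in\Theta}\ \sup_{L\in\LL_j}\ \sup_{w\in\BB_n(\gamma)}\P_{\vt,L,w}\big(\|\wh\vt_n-\vt\|>\eps\big)\leq C\exp(-cn^{1/4}).
\]
In particular, $\wh\vt_n\to\vt_0$ almost surely for every $W$, stationary or not, that satisfies $\limsup_n n^{-1}\#\{1\leq m\leq n:W_m\neq0\}<1/2$ almost surely.
\item[(c)] There is a Brownian-driven CARMA$(2,1)$ family satisfying Assumption~\ref{as:A} for which no estimator is consistent uniformly over $\vt\in\Theta$ and $w\in\BB_n(1/2)$.
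\end{itemize}
\end{theorem}

\subsection{Robustness properties}

By (a), the asymptotic bias of $\wh\vt_n$ under stationary ergodic additive outliers is zero for all $\gamma\in[0,1)$. Its influence functional in the sense of Martin and Yohai (1986) therefore vanishes for such outliers, whether they are isolated or patchy. By (b), the estimator tolerates any proportion below $1/2$ of arbitrary additive outliers, for every $p$.

If $\wh\jmath$ is replaced by a fixed $j$ that is large enough, the estimator also resists a small proportion $\eta$ of further changes, which may depend on the data. Such changes move $\wh P_n$ by at most $4\eta$. By \eqref{modulus} and Lemma~\ref{lem:conc} below, the asymptotic error tends to zero with $\eta$.

\section{The optimal rate of convergence}\label{sec:rate}

\begin{assumption}\label{as:B}
$L$ is a Brownian motion, $\Theta$ has non-empty interior, and $\vt\mapsto(A_\vt,\cc_\vt)$ is continuously differentiable near $\Theta$. The Jacobian of $\vt\mapsto(\Gamma_\vt(0),\dots,\Gamma_\vt(2p-1))$ has full column rank on $\Theta$.
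\end{assumption}

For $0\leq k\leq2p-1$ put $v_k(\vt)=\Var(Y_0+Y_k)=2\Gamma_\vt(0)+2\Gamma_\vt(k)$ and
\[
 \wh\varphi_k(u)=\frac1{n-k}\sum_{m=1}^{n-k}\cos\big(u(\wt Y_m+\wt Y_{m+k})\big),\qquad
 \wh v_k=\min_{u\in\N}\Big\{-\frac2{u^2}\log\Big(\wh\varphi_k(u)-\frac{u^2}{\sqrt n}\Big)_+\Big\},
\]
with $\log0=-\infty$. Only $u\leq n^{1/4}$ can give a finite value. Let $\check\vt_n$ minimize $\max_k|\wh v_k-v_k(\vt)|$ over $\Theta$, and put
\[
 r_n(\gamma)=\frac1{\sqrt n}+\frac{\gamma}{\log(e+n\gamma^2)} .
\]

\begin{theorem}\label{thm:rate}
Let Assumptions~\ref{as:A} and~\ref{as:B} hold.
\begin{itemize}
\item[(a)] For every $\bar\gamma<1/2$,
\[
 \lim_{K\to\infty}\limsup_{n\to\infty}\ \sup_{0\leq\gamma\leq\bar\gamma}\ \sup_{\vt\in\Theta,\,w\in\BB_n(\gamma)}\P_{\vt,L,w}\big(\|\check\vt_n-\vt\|>Kr_n(\gamma)\big)=0 .
\]
\item[(b)] There is a $c>0$ such that, for all $n$, all $\gamma\in[0,1]$ and every estimator $T_n$,
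\[
 \sup_{\vt\in\Theta,\,w\in\BB_n(\gamma)}\P_{\vt,L,w}\big(\|T_n-\vt\|\geq c\,r_n(\gamma)\big)\geq\frac14 .
\]
\end{itemize}
\end{theorem}

\begin{remark}\strut
\begin{itemize}
\item[(i)] For the variance of independent Gaussian observations with sparse mean shifts, the rate $r_n(\gamma)$ is due to Comminges et al.\ (2021) and Kotekal and Gao (2024). The estimator $\wh v_k$ adapts their Fourier method, including the minimization over frequencies in the latter paper.
\item[(ii)] The proof of (b) works for a perturbation of an interior point of $\Theta$ in any direction. The logarithmic barrier therefore applies to the autoregressive parameters as well as to the scale.
\item[(iii)] For $p=1$ and $\gamma$ of order $1/\log n$, the lower bound has order $(\log n)^{-2}$. Hence the nearly parametric rate stated in the preprint of Bhatia et al.\ (2016) cannot hold uniformly in the values of the outliers.
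\end{itemize}
\end{remark}

\section{Replacement outliers}\label{sec:repl}

For independent data, replacement outliers destroy identifiability by a simple mixture argument (Huber, 1964). That argument does not carry over directly to a time series, because every replacement breaks the dependence between neighbours and leaves a trace in the joint law. We show that dependent outliers can erase all such traces.

\begin{theorem}\label{thm:repl}
Let (A.1) hold, let $L$ be a Brownian motion, and let $\gamma\in(0,1)$ and $\vt_0\in\Theta$.
\begin{itemize}
\item[(a)] For every $\vt_1$ in a neighbourhood of $\vt_0$ there are stationary processes $(V,Z^i)$, independent of $Y(\vt_i)$, $i=0,1$, such that $\P(V_0=1)\leq\gamma$ and
\begin{equation}\label{equal}
 (1-V)Y(\vt_0)+VZ^0\ \eqd\ (1-V)Y(\vt_1)+VZ^1 .
\end{equation}
\item[(b)] There is a constant $c_p>0$, depending only on $p$, with the following property. If $\|\Sigma^{-1/2}e^{A}\Sigma^{1/2}\|<c_p\gamma^2$ at $\vt_0$, then in (a) one can take $Y(\vt_i)$, $V$ and $Z^i$ mutually independent, $V$ i.i.d., and $Z^i$ exponentially strongly mixing with moments of all orders.
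\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{equal}, no estimator is consistent under all replacement outliers of a given proportion $\gamma>0$, unless $\Theta$ is finite. For $p=1$ the condition in (b) says that the lag-one correlation is below $c_1\gamma^2$. Part (b) shows that the independence, mixing and moment conditions of Fasen-Hartmann and Kimmig (2020) do not restore identifiability.
\end{remark}

\section{Conclusion}\label{sec:concl}

Additive and replacement outliers are usually treated as two instances of one model, but they differ in a basic respect. Under additive outliers the CARMA parameters can be recovered without asymptotic bias, although neither the driver nor the outliers are modelled. Under replacement outliers one can in general only bound the bias. Removing the bias has a price: for a fixed proportion of arbitrary additive outliers, the best uniform rate is logarithmic already for a Brownian driver.

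Some questions remain open. The estimator $\wh\vt_n$ requires an infinite-dimensional minimization, and we give neither an algorithm nor a rate for it. Our explicit rate-optimal estimator is restricted to Brownian drivers. We also do not know whether Theorem~\ref{thm:repl}(b) holds without the condition of weak dependence.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:id}}

Primes refer to $Y'$. We realize $W$ and $W'$ independently of each other on the canonical space, with shift $\tau$. The states $X_0$ and $X_0'$ are infinitely divisible, so their characteristic functions have continuous logarithms $\Lambda$ and $\Lambda'$ that vanish at $0$. For $z=(z_1,z_2)\in\R^p\times\R^{p'}$ and $t\in\N_0$ put
\[
 \Delta(z)=\Lambda(z_1)-\Lambda'(z_2),\qquad F=\operatorname{diag}\big(e^{A^T},e^{A'^T}\big),\qquad b_t=F^t\binom{\cc}{\cc'} .
\]
The matrix $F$ is invertible and $F^n\to0$. Choose $d\in\N$ such that no quotient of two distinct eigenvalues of $F^d$ is a root of unity. It suffices to take a common multiple of the orders of those quotients of eigenvalues of $F$ that are roots of unity. Let $\HH_k$ be the span of $\{b_t:t\in k+d\N_0\}$, which is invariant under $F^d$.

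\begin{lemma}\label{lem:span}
For every infinite set $I\subseteq k+d\N_0$, the vectors $b_t$, $t\in I$, span $\HH_k$.
\end{lemma}

\begin{proof}
We use the Skolem--Mahler--Lech theorem (Lech, 1953) in the following form. If the characteristic roots of a complex linear recurrence sequence are non-zero and no quotient of two distinct ones is a root of unity, then the sequence has finitely many zeros or vanishes identically. If $z$ is orthogonal to all $b_t$, $t\in I$, then $m\mapsto z^TF^{dm}b_k$ is such a sequence with infinitely many zeros. Hence $z$ is orthogonal to $\HH_k$.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $Y+W\eqd Y'+W'$. Let $T\subset\N_0$ be a finite set such that $(b_t)_{t\in T}$ is a basis of an $F^d$-invariant subspace $\HH$, and suppose that the event
\[
 E=\{W_0\neq\infty,\ W_0'\neq\infty,\ W_t=W_t'=0\text{ for all }t\in T\}
\]
has positive probability. Then there is an $\eta>0$ such that
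\begin{equation}\label{add}
 \Delta(ub_0+z)=\Delta(ub_0)+\Delta(z)\qquad\text{for all }|u|<\eta,\ z\in\HH .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Cancellation of the future noise.} Let $n\in d\N$. The map $B_n:v\mapsto\sum_{t\in T}v_tb_{t+n}$ is a linear bijection from $\R^T$ onto $\HH$, and $\|B_n\|\to0$. For $z\in\HH$ put $v=B_n^{-1}z$. Then
\[
 uY_0+\sum_{t\in T}v_tY_{t+n}=(u\cc+z_1)^TX_0+R,
\]
where $R$ is an integral with respect to $L$ over a bounded subset of $(0,\infty)$. The variable $R$ is independent of $X_0$, infinitely divisible and free of $u$. Thus $r=\E e^{iR}$ is non-zero and does not depend on $u$. Put
\[
 \varphi_n(u,v)=\E\Big[\exp\Big(iuW_0+i\sum_{t\in T}v_tW_{t+n}\Big);\ W_m\neq\infty\text{ for all }m\in\{0\}\cup(T+n)\Big],
\]
and define $r'$ and $\varphi_n'$ in the same way. Since $Y_m+W_m=\infty$ exactly when $W_m=\infty$, the equality in law gives
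\[
 e^{\Lambda(u\cc+z_1)}\,r\,\varphi_n(u,v)=e^{\Lambda'(u\cc'+z_2)}\,r'\,\varphi_n'(u,v).
\]
We cross-multiply this equation with its special case $u=0$ and cancel $rr'$. This yields
\begin{equation}\label{cross}
 e^{\Delta(ub_0+z)-\Delta(z)}\,\varphi_n(u,v)\varphi_n'(0,v)=\varphi_n'(u,v)\varphi_n(0,v).
\end{equation}

\textbf{Step 2. Averaging over $z$.} Let $G_n$ be the event that $W_m$ and $W_m'$ are finite for all $m\in\{0\}\cup(T+n)$. Let $D_n=(W_{t+n}+W'_{t+n})_{t\in T}$, where a sum with an infinite term is $\infty$. Let $J_n:\R^T\to\HH$ be the adjoint of $B_n^{-1}$. By the independence of $W$ and $W'$,
\[
 \varphi_n(u,v)\varphi_n'(0,v)=\E\big[e^{iuW_0}e^{i\langle z,J_nD_n\rangle};G_n\big].
\]
For a continuous $g:\HH\to\mathbb C$ with compact support put $\wh g(x)=\int_\HH g(z)e^{i\langle z,x\rangle}dz$. Fubini's theorem gives
\[
 \int_\HH g(z)\,\varphi_n(u,v)\varphi_n'(0,v)\,dz=\E\big[e^{iuW_0}\,\wh g(J_nD_n);G_n\big].
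\]
By stationarity, the contribution of $\{D_n\neq0\}$ is at most $\E[|\wh g(J_nD_0)|;\,D_0\in\R^T\setminus\{0\}]$ in modulus. For $x\neq0$ we have $\|J_nx\|\geq\|x\|/\|B_n\|\to\infty$. So this contribution tends to $0$, by the Riemann--Lebesgue lemma and dominated convergence. The same reasoning applies to the right side of \eqref{cross}. We integrate \eqref{cross} against $g$, treating the exponential factor as part of the test function on the left, and obtain
\begin{equation}\label{avg}
 \alpha_n(u)\int_\HH g(z)e^{\Delta(ub_0+z)-\Delta(z)}dz=\alpha_n'(u)\int_\HH g(z)\,dz+o(1),
\end{equation}
where $\alpha_n(u)=\E[e^{iuW_0};G_n\cap\{D_n=0\}]$ and $\alpha'_n(u)=\E[e^{iuW'_0};G_n\cap\{D_n=0\}]$.

\textbf{Step 3. Passage to the limit.} We have $\alpha_n(0)\geq\P(E\cap\tau^{-n}E)$. The mean ergodic theorem for $\tau^d$ therefore gives $\limsup_{n\in d\N}\alpha_n(0)\geq\P(E)^2$. Choose $\eta>0$ such that, for all $|u|<\eta$ and all $n$,
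\[
 |\alpha_n(u)-\alpha_n(0)|\leq\E\big[|e^{iuW_0}-1|;W_0\neq\infty\big]\leq\P(E)^2/2 .
\]
Fix such a $u$. Along a subsequence that does not depend on $g$, we have $\alpha_n(u)\to\alpha\neq0$ and $\alpha_n'(u)\to\alpha'$. As $g$ is arbitrary, \eqref{avg} shows that $e^{\Delta(ub_0+z)-\Delta(z)}=\alpha'/\alpha$ for all $z\in\HH$. The exponent is continuous in $z$, so it is constant. Its value at $z=0$ is $\Delta(ub_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Let $I=\{t\in\N_0:W_t=W_t'=0\}$.

(a) Fix $k\in\N_0$. By \eqref{atom}, $\P(W_0\neq\infty,W_k=0)>0$, and the same holds for $W'$. Hence
\[
 E_0=\{W_0\neq\infty,\ W'_0\neq\infty,\ W_k=W_k'=0\}
\]
has positive probability. By Poincar\'e's recurrence theorem for $\tau^d$, the set $I\cap(k+d\N_0)$ is almost surely infinite on $E_0$. By Lemma~\ref{lem:span} it then contains a finite set $T$ for which $(b_t)_{t\in T}$ is a basis of $\HH_k$. There are only countably many finite sets, so one of them satisfies the hypotheses of Lemma~\ref{lem:key} with $\HH=\HH_k$.

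Since the variances are finite, $\Delta$ is twice continuously differentiable. Put $z=sb_k$ in \eqref{add} and apply $\partial^2/\partial u\,\partial s$ at the origin. This gives
\[
 \Cov(Y_0,\cc^Te^{Ak}X_0)=\Cov(Y_0',\cc'^Te^{A'k}X_0'),
\]
that is, $\Gamma(k)=\Gamma'(k)$.

(b) \textbf{Step 1. The identity \eqref{add} on the whole space.} The process $W'$ is real-valued because $Y'+W'$ is. The finite-dimensional characteristic functions satisfy $\varphi_{W'}=\varphi_W\varphi_Y/\varphi_{Y'}$, where the denominator has no zeros. The processes $Y$ and $Y'$ are mixing, being factors of i.i.d.\ sequences. Hence the joint characteristic function of two blocks of $W'$ factorizes in the limit as their distance grows. Trigonometric polynomials are dense in $L^2$, so $W'$ is mixing.

It follows that $(W,W')$ is mixing and that $\tau^d$ is ergodic. Thus $I$ almost surely meets every residue class modulo $d$ in an infinite set. As in (a), Lemma~\ref{lem:key} now applies to the span $\HH$ of all $b_t$, $t\in\N_0$. Since $b_0\in\HH$, iteration extends \eqref{add} to all $u\in\R$.

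\textbf{Step 2. The L\'evy measures.} Let $\Pi$ be the orthogonal projection onto $\HH$, and put $\xi=\Pi(X_0,0)$ and $\xi'=\Pi(0,X_0')$. Then $Y_0=\langle b_0,\xi\rangle$ and $Y_0'=\langle b_0,\xi'\rangle$. On $\HH$, the function $\Delta$ is the difference of the characteristic exponents of $\xi$ and $\xi'$. So \eqref{add} says that
\[
 (Y_0,\xi)+(Y_0',0)+(0,\xi')\ \eqd\ (Y_0',\xi')+(Y_0,0)+(0,\xi),
\]
where the three summands on each side are taken independent. We compare the L\'evy measures on the set where both components are non-zero. This shows that the L\'evy measures of $\xi$ and $\xi'$ agree on $\{x:\langle b_0,x\rangle\neq0\}$.

The L\'evy measure of $\xi$ is the image of $\nu(dy)\,ds$ under $(y,s)\mapsto y\,\Pi(e^{As}e_p,0)$, $s>0$, where $\nu$ is the L\'evy measure of $L$. The inner product of this vector with $b_0$ is $yf(s)$, which is non-zero almost everywhere. The same holds for $\xi'$. Hence the two L\'evy measures are equal, and for some vector $\beta$,
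\[
 \Delta(z)=i\langle\beta,z\rangle-\tfrac12\big(z_1^TSz_1-z_2^TS'z_2\big),\qquad z\in\HH .
\]
Here $S$ and $S'$ are the covariance matrices of the Gaussian parts of $X_0$ and $X_0'$. Now \eqref{add} with $z=b_k$ gives $\cc^Te^{Ak}S\cc=\cc'^Te^{A'k}S'\cc'$. So the Gaussian parts of $Y$ and $Y'$ have the same autocovariances.

\textbf{Step 3. The finite-dimensional laws.} For $u\in\R^n$ put $z^{(m)}=\sum_{l=m}^nu_lb_{l-m}\in\HH$. By the recursion $X_m=e^AX_{m-1}+N_m$ with i.i.d.\ $N_m$, the characteristic exponents of $(Y_1,\dots,Y_n)$ and $(Y'_1,\dots,Y'_n)$ at $u$ differ by
\[
 \Delta(z^{(1)})+\sum_{m=2}^n\big[\Delta(z^{(m)})-\Delta(Fz^{(m)})\big].
\]
By Step 2 this is a polynomial in $u$ of degree at most two. Its quadratic part is the difference of the exponents of the Gaussian parts, which is zero. The two laws thus differ by a translation, and by stationarity all coordinates of this translation are the same constant.
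\end{proof}

\subsection{Proofs of Section~\ref{sec:est}}

\begin{lemma}\label{lem:compact}
The set $\KK_j$ is compact and $Q$ is continuous on it. For every $\eps>0$ there is a $\delta>0$ such that, for $\pi,\pi'\in\KK_j$ with first components $\vt,\vt'$,
\begin{equation}\label{modulus}
 \dist(Q(\pi),Q(\pi'))\leq\delta\quad\Longrightarrow\quad\|\vt-\vt'\|\leq\eps .
\end{equation}
\end{lemma}

\begin{proof}
The set $\LL_j$ is tight. It is closed because infinite divisibility and the moment bound pass to weak limits, and because the moment bound makes $L_1^2$ uniformly integrable. The set $\WW_j$ is closed by the portmanteau theorem, since $\{0\}$ is closed and $\{|w|>j\}$ is open in $\Rb$. So $\KK_j$ is compact.

Let $\psi$ be the characteristic exponent of $L_1$. The characteristic exponent of $(Y_1,\dots,Y_n)$ at $u$ is $\int_\R\psi(\sum_mu_mf_\vt(m-s))\,ds$. Weak convergence in $\LL_j$ implies locally uniform convergence of $\psi$. Moreover $|\psi(x)|\leq\sigma_L^2x^2/2$ and $|f_\vt(t)|\leq Ce^{-\rho|t|}$. By dominated convergence, the law of $Y$ is continuous in $(\vt,L)$. Addition is continuous on $\R\times\Rb$, so $Q$ is continuous.

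If \eqref{modulus} failed for every $\delta$, compactness would give $\pi,\pi'\in\KK_j$ with $Q(\pi)=Q(\pi')$ and $\vt\neq\vt'$. The laws in $\WW_j$ satisfy \eqref{atom}, so this contradicts Theorem~\ref{thm:id}(a) and (A.3).
\end{proof}

\begin{lemma}\label{lem:conc}
Uniformly over $\vt\in\Theta$, all $L$ satisfying (A.2) and all $w\in\R^n$,
\[
 \P_{\vt,L,w}\big(\dist(\wh P_n,Q(\vt,L,R_w))>n^{-1/4}\big)\leq C\exp(-cn^{1/4}).
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Extend $w$ periodically and put
\[
 S_i(y)=\frac1n\sum_{m=0}^{n-1}g_i(y_{m+1}+w_{m+1},\dots,y_{m+i}+w_{m+i}).
\]
Then $Q(\vt,L,R_w)g_i=\E S_i(Y)$ and $|\wh P_ng_i-S_i(Y)|\leq2i/n$. Let $b=\lceil n^{1/4}\rceil$ and $Y_m^*=\int_{m-b}^mf_\vt(m-s)\,dL_s$. Since $\E|Y_m-Y_m^*|\leq Ce^{-\rho b}$, the variable $U=\sum_i2^{-i}|S_i(Y)-S_i(Y^*)|$ satisfies $\E U\leq Ce^{-\rho b}$. The distance in the lemma is at most
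\[
 \frac4n+2^{1-b}+U+\E U+\max_{i\leq b}|S_i(Y^*)-\E S_i(Y^*)| .
\]
For $i\leq b$ the summands of $S_i(Y^*)$ are $(2b-1)$-dependent and lie in $[-1,1]$. The inequality of Hoeffding (1963, Section 5d) for such sums gives
\[
 \P\big(|S_i(Y^*)-\E S_i(Y^*)|>x\big)\leq2\exp\big(-\lfloor n/(2b)\rfloor x^2/2\big).
\]
Take $x=n^{-1/4}/3$, sum over $i\leq b$, and bound $\P(U>x)$ by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Suppose that $\pi=(\vt,L,R_w)\in\KK_j$ and $\dist(\wh P_n,Q(\pi))\leq n^{-1/4}$. Then $\wh\jmath\leq j$. So the minimizer $\wh\pi$ lies in $\KK_j$, and $\dist(Q(\wh\pi),Q(\pi))\leq2n^{-1/4}$. Lemmas~\ref{lem:compact} and~\ref{lem:conc} give
\begin{equation}\label{master}
 \sup\big\{\P_{\vt,L,w}(\|\wh\vt_n-\vt\|>\eps):(\vt,L,R_w)\in\KK_j\big\}\leq C\exp(-cn^{1/4}),
\end{equation}
where $C$ depends on $j$ and $\eps$.

(a) Choose $j$ such that $L\in\LL_j$ and $\P(W_0=0)>\P(|W_0|>j)+1/j$. By the ergodic theorem, almost surely $R_{(W_1,\dots,W_n)}\in\WW_j$ for all large $n$. Condition on $W$, and apply \eqref{master} and the Borel--Cantelli lemma.

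(b) If $w\in\BB_n(\gamma)$, then $R_w\in\WW_j$ for all $j\geq1/(1-2\gamma)$. So the bound follows from \eqref{master}. The almost sure statement follows as in (a).

(c) Let $\sigma_L=1$, $\Theta=[\pi/3,2\pi/3]$, $a(z)=(z+1)^2+\vt^2$ and $c(z)=\sqrt2\,(z+\sqrt{1+\vt^2})$. A comparison of spectral densities shows that $\Gamma_\vt(k)=e^{-k}\cos(k\vt)$, so Assumption~\ref{as:A} holds. The two endpoints of $\Theta$ have the same autocovariances at even lags. The two Gaussian processes can therefore be coupled so that they agree at all odd times. Add independent $\NN(0,M^2)$ variables at the $\lfloor n/2\rfloor$ even times. For fixed $n$, the total variation distance between the two samples tends to $0$ as $M\to\infty$. Hence every estimator $T_n$ satisfies
\[
 \sup_{\vt\in\Theta,\,w\in\BB_n(1/2)}\P_{\vt,L,w}(|T_n-\vt|\geq\pi/6)\geq1/2 .\qedhere
\]
\end{proof}

\subsection{Proofs of Section~\ref{sec:rate}}

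\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
The difference $\Gamma_\vt-\Gamma_{\vt'}$ satisfies a linear recurrence of order $2p$. So by (A.3) the map $\vt\mapsto(v_k(\vt))_{k<2p}$ is injective. The rank condition and compactness then give $\|\vt-\vt'\|\leq C\max_k|v_k(\vt)-v_k(\vt')|$. It is therefore enough to bound $\wh v_k-v_k(\vt)$ for each $k$. We drop the index $k$. Note that $v=v(\vt)$ is bounded away from $0$ and $\infty$ on $\Theta$.

\textbf{Step 1. The expectation.} Put $x_m=w_m+w_{m+k}$. Then
\[
 \E\wh\varphi(u)=e^{-vu^2/2}\alpha(u),\qquad \alpha(u)=\frac1{n-k}\sum_{m=1}^{n-k}\cos(ux_m)\leq1 .
\]
Let $\bar\eps=\bar\gamma+1/2<1$. For large $n$, the proportion $\eps$ of non-zero $x_m$ is at most $\min(3\gamma,\bar\eps)$. Fix an integer $N\geq2$ with $\bar\eps N/(N-1)<1$. The Fej\'er kernel $1+2\sum_{l=1}^{N-1}(1-l/N)\cos(lx)$ is non-negative and equals $N$ at $x=0$. For $U\in\N$, averaging it over the points $Ux_m$ gives
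\begin{equation}\label{fejer}
 \max_{1\leq l<N}\alpha(lU)\geq\alpha_0:=1-\frac{\eps N}{N-1}.
\end{equation}
Here $\alpha_0\geq1-6\gamma$, and $\alpha_0$ is bounded away from $0$.

\textbf{Step 2. The fluctuations.} By the inequality of Gebelein (1941), functions of two jointly Gaussian variables have a correlation no larger in modulus than that of the variables. Hence $\Var\wh\varphi(u)\leq C/n$ for all $u$, $w$ and $\vt$. It follows that
\[
 \zeta=\sqrt n\,\sup_{u\in\N}|\wh\varphi(u)-\E\wh\varphi(u)|/u
\]
satisfies $\E\zeta^2\leq C\sum_uu^{-2}\leq C$. It remains to show that, for each $M$ and all large $n$, we have $|\wh v-v|\leq C_Mr_n(\gamma)$ on $\{\zeta\leq M\}$.

\textbf{Step 3. The two bounds.} On this event, $\wh\varphi(u)-u^2/\sqrt n$ is at most $e^{-vu^2/2}$ if $u\geq M$, and at most $e^{-vu^2/2}+M^2/\sqrt n$ if $u<M$. Thus $\wh v\geq v-C_M/\sqrt n$.

For the other direction let $U=\lceil(c_1\log(e+n\gamma^2))^{1/2}\rceil$, where $c_1>0$ is so small that $e^{vN^2U^2/2}\leq C(e+n\gamma^2)^{1/4}$ on $\Theta$. At the frequency $u=lU$ that attains the maximum in \eqref{fejer},
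\[
 \wh\varphi(u)-\frac{u^2}{\sqrt n}\geq e^{-vu^2/2}\Big(\alpha_0-C_MU^2\,\frac{(e+n\gamma^2)^{1/4}}{\sqrt n}\Big).
\]
The last term in the bracket tends to $0$ uniformly in $\gamma$. So for large $n$,
\[
 \wh v-v\leq C_M\Big(\frac\gamma{U^2}+\frac{(e+n\gamma^2)^{1/4}}{\sqrt n}\Big)\leq C_Mr_n(\gamma).
\]
The last step uses $(e+x^2)^{1/4}\leq C(1+x/\log(e+x^2))$ with $x=\gamma\sqrt n$.
\end{proof}

For the lower bound we use the squared Hellinger distance $H^2=\int(\sqrt{p_0}-\sqrt{p_1})^2$. It is subadditive over products and does not increase under measurable maps, and $H$ bounds the total variation distance. The next lemma is a form of the known lower bound for independent data. We prove it by moment matching and duality, in the manner of Cai and Low (2011).

\begin{lemma}\label{lem:match}
Let $\eps\in(0,1]$, $K\in\N$ and $s_0,s_1>0$ with $|s_1/s_0-1|\leq e^{-4}\eps/K$. Then there are probability measures $\mu_0,\mu_1$ on $\R$ with $\mu_i(\{0\})\geq1-\eps$ and
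\[
 H^2\big(\NN(0,s_0)*\mu_0,\ \NN(0,s_1)*\mu_1\big)\leq3\eps^2e^{-K}.
\]
\end{lemma}

\begin{proof}
By scaling and symmetry we may take $s_0=1-t$ and $s_1=1$ with $0\leq t\leq e^{-4}\eps/K$. Put $M=\sqrt K/e$. For a polynomial $P$ let
\[
 \ell(P)=\sum_{j\geq1}\frac{(-t/2)^j}{j!}P^{(2j)}(0).
\]
Suppose that $P$ has degree at most $K$ and $|P|\leq1$ on $[-M,M]$. Bernstein's inequality gives $|P(z)|\leq e^{K|z|/M}$ on $\mathbb C$, and Cauchy's estimate gives $|P^{(j)}(0)|\leq(eK/M)^j$. Hence $|\ell(P)|\leq\exp(e^4Kt/2)-1\leq\eps$. By the Hahn--Banach and Riesz theorems there is a signed measure $\sigma$ on $[-M,M]$, of total variation at most $\eps$, with $\int x^jd\sigma=\ell(x^j)$ for $0\leq j\leq K$. Since $\ell(1)=0$, the parts $\sigma_+$ and $\sigma_-$ have the same mass $a\leq\eps$. Put
\[
 \mu_0=\frac{\delta_0+\NN(0,t)*\sigma_-}{1+a},\qquad\mu_1=\frac{\delta_0+\sigma_+}{1+a}.
\]
Let $\phi_s$ be the density of $\NN(0,s)$ and $p_i$ that of $\NN(0,s_i)*\mu_i$. Then $(1+a)(p_0-p_1)=\phi_{1-t}-\phi_1-\phi_1*\sigma=:h$ and $p_1\geq\phi_1/(1+a)$. The integral of the $j$-th monic Hermite polynomial against $h$ is $m_j=\ell(x^j)-\int x^jd\sigma$, which vanishes for $j\leq K$. For $j>K$,
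\[
 \frac{\ell(x^j)^2}{j!}\leq t^j\leq\eps^2e^{-j},\qquad \frac{(\int x^jd\sigma)^2}{j!}\leq\eps^2\Big(\frac{eM^2}j\Big)^j\leq\eps^2e^{-j}.
\]
By Parseval's identity,
\[
 H^2\leq\int\frac{(p_0-p_1)^2}{p_1}\leq\int\frac{h^2}{\phi_1}=\sum_{j>K}\frac{m_j^2}{j!}\leq4\eps^2\sum_{j>K}e^{-j}\leq3\eps^2e^{-K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
\textbf{Step 1. Reduction to independent variables.} Let $\vt_0$ be an interior point of $\Theta$, and let $\|\vt_1-\vt_0\|=\delta$ be small. Duhamel's formula gives $\|e^{A_{\vt_1}k}-e^{A_{\vt_0}k}\|\leq C\delta ke^{-\rho k}$. So there is a $\lambda\in(0,1)$ such that $d_k=\Gamma_{\vt_1}(k)-\Gamma_{\vt_0}(k)$ satisfies $|d_k|\leq C\delta\lambda^{2k}$. For an array $\eta=(\eta_{m,k})_{m\in\Z,k\geq0}$ put
\[
 S(\eta)_m=\eta_{m,0}+\sum_{k\geq1}(\eta_{m,k}+\eta_{m-k,k}).
\]
If the $\eta_{m,k}\sim\NN(0,s_k)$ are independent with $\sum_ks_k<\infty$, then $S(\eta)$ has variance $s_0+2\sum_{k\geq1}s_k$ and autocovariance $s_k$ at lag $k\geq1$. Let $\eta^i$, $i=0,1$, be such arrays with variances
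\[
 s_{0,k}=a\lambda^k\ \ (k\geq0),\qquad s_{1,k}=s_{0,k}+d_k\ \ (k\geq1),\qquad s_{1,0}=s_{0,0}+d_0-2\sum_{k\geq1}d_k .
\]
The spectral density of $Y(\vt_0)$ is bounded away from zero. So for a small fixed $a>0$ there is an independent stationary Gaussian process $G$ with $Y(\vt_0)\eqd G+S(\eta^0)$. Moreover
\begin{equation}\label{ratio}
 |s_{1,k}/s_{0,k}-1|\leq C\delta\lambda^k .
\end{equation}
In particular $s_{1,k}>0$ for small $\delta$, and a comparison of autocovariances gives $Y(\vt_1)\eqd G+S(\eta^1)$. For each $k$, at most $2n$ of the variables $\eta_{m,k}$ enter $S(\eta)_1,\dots,S(\eta)_n$.

\textbf{Step 2. The outliers.} Let $\gamma>0$. Put $K=\lceil\log(e+n\gamma^2)\rceil$, $\eps_k=c_2\gamma\lambda^k$ and $\delta=c_3\gamma/K$. If $c_3$ is small relative to $c_2\leq1$, then \eqref{ratio} allows us to apply Lemma~\ref{lem:match} to $s_{0,k}$, $s_{1,k}$ and $\eps_k$. Call the resulting measures $\mu_{i,k}$. Let $\xi^i_{m,k}\sim\mu_{i,k}$ be independent of each other and of everything else, and put $W^i=S(\xi^i)$. Then $Y(\vt_i)+W^i\eqd G+S(\eta^i+\xi^i)$. Hence the laws of the two samples satisfy
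\[
 H^2\leq6n\sum_k\eps_k^2e^{-K}\leq\frac{6c_2^2}{1-\lambda^2}.
\]
The expected number of non-zero values among $W^i_1,\dots,W^i_n$ is at most $2c_2\gamma n/(1-\lambda)$. For small $c_2$ we therefore have $H\leq1/4$ and $\P((W^i_1,\dots,W^i_n)\notin\BB_n(\gamma))\leq1/8$. The first bound implies that $\|T_n-\vt_i\|\geq\delta/2$ has probability at least $3/8$ under one of the two laws. Conditioning on $W^i$ gives
\[
 \sup_{\vt\in\Theta,\,w\in\BB_n(\gamma)}\P_{\vt,L,w}(\|T_n-\vt\|\geq\delta/2)\geq1/4 .
\]

\textbf{Step 3. The parametric term.} Take $W^i=0$ and $\delta=c_4/\sqrt n$. Since $H^2(\NN(0,s),\NN(0,s'))\leq C(s'/s-1)^2$, \eqref{ratio} gives $H^2\leq Cc_4^2$ for the two samples. For small $c_4$ the last display holds again. The larger of the two values of $\delta$ is at least a constant times $r_n(\gamma)$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:repl}}

We construct outliers whose cumulants cancel those of the process. For a stationary sequence $(B_j)$ in $\R^\ell$ and a finite set $J\subset\Z$, let $P_J$ be the law of $(B_j)_{j\in J}$. The cumulant measures are the signed measures $\kappa_I$ defined recursively by
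\[
 P_J=\sum_{\mathcal I}\bigotimes_{I\in\mathcal I}\kappa_I,
\]
where $\mathcal I$ runs over the partitions of $J$. The integral of $\prod_{j\in I}g_j$ with respect to $\kappa_I$ is the joint cumulant of the variables $g_j(B_j)$, $j\in I$. In particular, if $|I|\geq2$, integrating out any one coordinate of $\kappa_I$ gives zero. We write $D(I)=\max I-\min I$. The inductions in the next two lemmas are standard devices from the theory of polymer systems (Gruber and Kunz, 1971; Scott and Sokal, 2005).

\begin{lemma}\label{lem:cum}
There is a constant $C_p$, depending only on $p$, with the following property. Let $L$ be a Brownian motion, $\ell,g\in\N$, $N=\ell+g-1$ and $B_j=(Y_{jN+1},\dots,Y_{jN+\ell})$. If $\varrho=\|\Sigma^{-1/2}e^{Ag}\Sigma^{1/2}\|\leq1/C_p$, then there is a measure $G_*$ on $\R^\ell$, with mass in $[1,2]$ and moments of all orders, such that
\[
 |\kappa_I|\leq(C_p\varrho)^{D(I)}G_*^{\otimes I}\qquad\text{for }|I|\geq2 .
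\]
\end{lemma}

\begin{proof}
Let $S_j$ and $T_j$ be the standardized states $\Sigma^{-1/2}X_t$ at the first and the last time of block $j$. Given $T_{j-1}=x$, the vector $S_j$ has law $\NN(Rx,\mathrm{Id}-RR^T)$, where $R=\Sigma^{-1/2}e^{Ag}\Sigma^{1/2}$. Write $1+r(x,y)$ for its density with respect to $\NN(0,\mathrm{Id})$. For $\varrho\leq1/2$ the formula for the Gaussian density gives
\[
 |\log(1+r(x,y))|\leq C\varrho(1+\|x\|^2+\|y\|^2).
\]
Let $\omega(x)=e^{a\|x\|^2}$, with $a>0$ chosen such that $\E\omega(S_0)^2=2$. For small $\varrho$ it follows that $|r(x,y)|\leq\eps\,\omega(x)\omega(y)$ with $\eps=C\varrho\leq1/100$. All constants depend only on $p$. Put
\[
 G_*(\cdot)=\E[\omega(S_0)\omega(T_0);B_0\in\cdot\,].
\]
This measure is at least as large as the law of $B_0$. By H\"older's inequality it has mass at most $2$ and moments of all orders.

By stationarity we may assume that $\min I=0$ and $\max I=D$. Take bounded measurable $g_j$ with $\int|g_j|\,dG_*\leq1$ for $j\in I$, and $g_j=0$ for $j\notin I$. Let $\E_*$ denote expectation when the triples $(S_j,B_j,T_j)$ are made independent. For complex $|t_j|\leq1/4$ and $|\zeta_j|\leq1/(100\eps)$ put $\Phi_{-1}=1$ and
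\[
 \Phi_m(t,\zeta)=\E_*\Big[\prod_{j=0}^m\big(1+t_jg_j(B_j)\big)\prod_{j=1}^m\big(1+\zeta_jr(T_{j-1},S_j)\big)\Big].
\]
By the Markov property, $\Phi_D(t,\mathbf1)=\E\prod_j(1+t_jg_j(B_j))$, where $\mathbf1=(1,\dots,1)$. We expand the second product according to the length $i$ of the run of factors $\zeta_jr$ that ends at $j=m$. This gives
\[
 \Phi_m=\big(1+t_m\E g_m(B_0)\big)\Phi_{m-1}+\sum_{i=1}^mk_{m,i}\Phi_{m-i-1},\qquad|k_{m,i}|\leq100^{-i}3^{i+1},
\]
because $\int|1+t_jg_j|\,dG_*\leq3$. By induction on $m$, we have $\Phi_m\neq0$ and
\[
 |\Phi_m/\Phi_{m-1}-1|\leq\frac14+3\sum_{i\geq1}\Big(\frac6{100}\Big)^i<\frac12 .
\]
So $\log\Phi_D$ is holomorphic and bounded by $D+1$. Let $h(\zeta)$ be its mixed derivative in the variables $t_j$, $j\in I$, at $t=0$. Cauchy's estimate gives $|h|\leq(D+1)4^{D+1}\leq32^D$. If some $\zeta_j$ is zero, then $\Phi_D$ is the product of a factor free of $t_0$ and a factor free of $t_D$, so $h(\zeta)=0$. The Schwarz lemma in each of the $D$ variables now gives $|h(\mathbf1)|\leq(3200\eps)^D$.

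Finally, $h(\mathbf1)$ is the joint cumulant of the $g_j(B_j)$, $j\in I$. Taking multiples of indicators for the $g_j$, we see that the signed measures $(3200\eps)^DG_*^{\otimes I}\pm\kappa_I$ are non-negative on rectangles, and hence non-negative.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $\beta\in(0,1)$, and let $G$ be a probability measure on $\R^\ell$ such that $|\kappa_I|\leq\beta^{|I|}16^{-D(I)}G^{\otimes I}$ for $|I|\geq2$. Then there is a stationary, exponentially strongly mixing sequence $(Z_j)$ with marginal law $G$ and the following property. If $(V_j)$ is i.i.d.\ Bernoulli$(\beta)$ and $B,V,Z$ are independent, then the variables $(1-V_j)B_j+V_jZ_j$ are i.i.d.\ with law $(1-\beta)P_{\{0\}}+\beta G$.
\end{lemma}

\begin{proof}
Put $q_{\{j\}}=G$ and $q_I=-((1-\beta)/\beta)^{|I|}\kappa_I$ for $|I|\geq2$. Define $Q_J=\sum_{\mathcal I}\bigotimes_{I\in\mathcal I}q_I$, summing over the partitions of $J$.

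\textbf{Step 1. Existence of $Z$.} For $|I|\geq2$, the measure $q_I$ has a density $z_I$ with respect to $G^{\otimes I}$ such that $|z_I|\leq16^{-D(I)}$. The density $\Xi_J$ of $Q_J$ satisfies $\Xi_\emptyset=1$ and, for $j\in J$,
\[
 \Xi_J=\Xi_{J\setminus\{j\}}+\sum_{j\in I\subseteq J,\ |I|\geq2}z_I\,\Xi_{J\setminus I}.
\]
We show by induction on $|J|$ that $\Xi_J\geq\Xi_{J\setminus\{j\}}/2>0$ for all $j\in J$. The induction hypothesis gives $0<\Xi_{J\setminus I}\leq2^{|I|-1}\Xi_{J\setminus\{j\}}$, and $|I|-1\leq D(I)$. At most $(D+1)2^{D-1}$ sets $I\ni j$ have $D(I)=D$. The claim follows from
\[
 \sum_{D\geq1}(D+1)2^{D-1}2^D16^{-D}=\frac7{18}<\frac12 .
\]
Integrating out a coordinate annihilates every $q_I$ with $|I|\geq2$ that involves it. So the $Q_J$ form a consistent, shift-invariant family of probability measures. They define a stationary sequence $Z$.

\textbf{Step 2. Mixing.} Let $J_-\subset(-\infty,0]$ and $J_+\subset[k,\infty)$ be finite, $k\geq1$. Sort the partitions of $J=J_-\cup J_+$ by the collection $\mathcal C$ of their blocks that meet both sets. With $U=\bigcup\mathcal C$,
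\[
 Q_J=\sum_{\mathcal C}\Big(\bigotimes_{I\in\mathcal C}q_I\Big)\otimes Q_{J_-\setminus U}\otimes Q_{J_+\setminus U}.
\]
The term $\mathcal C=\emptyset$ is $Q_{J_-}\otimes Q_{J_+}$. A block $I$ that meets both sets has $D(I)\geq k$, and at most $D2^{D-1}$ such blocks have $D(I)=D$. The remaining terms thus have total variation at most $\exp(\sum_{D\geq k}D8^{-D})-1$. This bound is exponentially small in $k$ and does not depend on $J_\pm$.

\textbf{Step 3. Independence.} The law of $((1-V_j)B_j+V_jZ_j)_{j\in J}$ is
\[
 \sum_{J'\subseteq J}(1-\beta)^{|J'|}\beta^{|J\setminus J'|}P_{J'}\otimes Q_{J\setminus J'}=\sum_{\mathcal I}\bigotimes_{I\in\mathcal I}\big[(1-\beta)^{|I|}\kappa_I+\beta^{|I|}q_I\big].
\]
The bracket vanishes for $|I|\geq2$. Only the partition into singletons remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repl}]
Put $c_p=1/(1024\,C_p)$. Let $\beta\in(0,1)$ and $\ell,g\in\N$, and suppose that $\varrho<c_p\beta^2$ at $\vt_0$. By continuity the same holds at all $\vt_1$ near $\vt_0$. For $i=0,1$ let $P^i$ be the law of $B_0$ under $\vt_i$, and let $G_*^i$ be the measure from Lemma~\ref{lem:cum}. Let $\bar G$ be $G_*^0+G_*^1$ normalized to mass one, so that $G_*^i\leq4\bar G$. Put $a=(1-\beta)/\beta$ and $s=a\,(P^1-P^0)_+(\R^\ell)$. The $P^i$ are non-degenerate Gaussian laws, so $s\leq1/2$ for $\vt_1$ close to $\vt_0$. The probability measures
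\[
 G^0=(1-s)\bar G+a(P^1-P^0)_+,\qquad G^1=(1-s)\bar G+a(P^0-P^1)_+
\]
have moments of all orders. They satisfy $G_*^i\leq8G^i$ and
\begin{equation}\label{huber}
 (1-\beta)P^0+\beta G^0=(1-\beta)P^1+\beta G^1 .
\end{equation}
For $|I|\geq2$ we have $|I|\leq2D(I)$, and hence $(C_p\varrho)^{D(I)}8^{|I|}\leq\beta^{|I|}16^{-D(I)}$. So Lemma~\ref{lem:cancel} applies under $\vt_i$ with $G=G^i$. By \eqref{huber}, the two contaminated block sequences have the same law.

Part (b) is the case $\ell=g=1$ and $\beta=\gamma$.

For (a) take $\beta=\gamma/2$. Choose $g$ so large that $\varrho<c_p\beta^2$ at $\vt_0$, and then $\ell$ so large that $(g-1)/N\leq\gamma/2$. Replace whole blocks as in Lemma~\ref{lem:cancel}, and always replace the $g-1$ observations between two blocks by $0$. Then \eqref{equal} holds, and the law of $(V,Z^i)$ is invariant under the shift by $N$. Finally, shift $(V,Z^i)$ by an independent uniform element of $\{1,\dots,N\}$. The pair becomes stationary, it remains independent of $Y(\vt_i)$, and $\P(V_0=1)\leq\gamma$. Since $Y(\vt_i)$ is stationary, \eqref{equal} is preserved.
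\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bhatia, K., Jain, P., Kamalaruban, P. and Kar, P. (2016). Efficient and consistent robust time series analysis. arXiv:1607.00146.

Brockwell, P. J. (2001). L\'evy-driven CARMA processes. \emph{Ann. Inst. Statist. Math.} 53, 113--124.

Brockwell, P. J. and Lindner, A. (2009). Existence and uniqueness of stationary L\'evy-driven CARMA processes. \emph{Stochastic Process. Appl.} 119, 2660--2681.

Brown, L. D. and Purves, R. (1973). Measurable selections of extrema. \emph{Ann. Statist.} 1, 902--912.

Bustos, O. H. and Yohai, V. J. (1986). Robust estimates for ARMA models. \emph{J. Amer. Statist. Assoc.} 81, 155--168.

Cai, T. T. and Jin, J. (2010). Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{Ann. Statist.} 38, 100--145.

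Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.

Comminges, L., Collier, O., Ndaoud, M. and Tsybakov, A. B. (2021). Adaptive robust estimation in sparse vector model. \emph{Ann. Statist.} 49, 1347--1377.

Denby, L. and Martin, R. D. (1979). Robust estimation of the first-order autoregressive parameter. \emph{J. Amer. Statist. Assoc.} 74, 140--146.

Diakonikolas, I., Iakovidis, G., Kane, D. M. and Liu, S. (2026). Sample complexity bounds for robust mean estimation with mean-shift contamination. arXiv:2602.22130.

Fasen-Hartmann, V. and Kimmig, S. (2020). Robust estimation of stationary continuous-time ARMA models via indirect inference. \emph{J. Time Series Anal.} 41, 620--651. arXiv:1804.00849.

Gassiat, \'E., Le Corff, S. and Leh\'ericy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Ann. Statist.} 50, 303--323.

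Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.} 21, 364--379.

Gruber, C. and Kunz, H. (1971). General properties of polymer systems. \emph{Comm. Math. Phys.} 22, 133--161.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

Huber, P. J. (1964). Robust estimation of a location parameter. \emph{Ann. Math. Statist.} 35, 73--101.

Kotekal, S. and Gao, C. (2024). Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific J. Math.} 20, 69--76.

Lech, C. (1953). A note on recurring series. \emph{Ark. Mat.} 2, 417--421.

Ma, Y. and Genton, M. G. (2000). Highly robust estimation of the autocovariance function. \emph{J. Time Series Anal.} 21, 663--684.

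Martin, R. D. and Yohai, V. J. (1986). Influence functionals for time series. \emph{Ann. Statist.} 14, 781--818.

Muler, N., Pe\~na, D. and Yohai, V. J. (2009). Robust estimation for ARMA models. \emph{Ann. Statist.} 37, 816--840.

Pagano, M. (1974). Estimation of models of autoregressive signal plus white noise. \emph{Ann. Statist.} 2, 99--108.

Schlemm, E. and Stelzer, R. (2012). Quasi maximum likelihood estimation for strongly mixing state space models and multivariate L\'evy-driven CARMA processes. \emph{Electron. J. Stat.} 6, 2185--2234.

Scott, A. D. and Sokal, A. D. (2005). The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118, 1151--1261.

Wolfowitz, J. (1957). The minimum distance method. \emph{Ann. Math. Statist.} 28, 75--88.

Yang, Y. and Sandberg, R. (2026). Subsample-based estimation under dynamic contamination. arXiv:2604.17676.

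\endgroup
\end{document}
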